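\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\tM}{\widetilde M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Submultiplicativity and resonances on random coverings]
{Submultiplicativity of correlations and the Pollicott--Ruelle
spectral gap on random coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moy proved that a random covering of large degree of a closed Anosov
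surface has, with high probability, no new Pollicott--Ruelle resonance in
a given compact subset of $\{\Re z>\frac12\Pr(-2\psi^u)\}$. We give a
short proof of this theorem, and of its version for strongly convergent
unitary representations in any dimension.

After a small average in time, correlations measured in ordinary Sobolev
norms obey a submultiplicative inequality whose constant does not depend
on the representation. It is then enough to estimate them up to one fixed
time, which we do with Haagerup's inequality. No anisotropic space or
semiclassical calculus is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Consider a closed connected Riemannian manifold $M$ of dimension $d\ge2$
whose geodesic flow $\varphi_t$ on $\cM=SM$ is Anosov. We call $M$ an
\emph{Anosov manifold}. Write $X$ for the generator of the flow and
$P_tf=f\circ\varphi_{-t}$. The decay of the correlations
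$\langle P_tf,g\rangle$ is studied through the resolvent
\begin{equation}\label{eq:resolvent}
(X+z)^{-1}=\int_0^\infty \e^{-zt}P_t\,\dd t,\qquad \Re z>0.
\end{equation}
As an operator $C^\infty\to\mathcal D'$, it has a meromorphic continuation
to $\mathbb C$ \cite{BL07,FS11}. A pole is a \emph{Pollicott--Ruelle
resonance}, and its multiplicity is the rank of the residue.

A finite covering of $M$ inherits the resonances of $M$, and one asks
where it can acquire others. Moy \cite{Moy26} found a region, expected to
be optimal, in which a random covering of a surface acquires none of
bounded frequency. Our purpose is to give a simpler proof of this result.

\subsection{Main results}
Write $M=\Gamma\backslash\tM$ with $\tM$ simply connected. A homomorphism
$\phi_n:\Gamma\to S_n$ determines the covering
$M_n=\Gamma\backslash(\tM\times\{1,\dots,n\})$. A resonance of $M_n$ is
\emph{new} if its multiplicity is larger for $M_n$ than for $M$. We write
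\emph{a.a.s.} for ``with probability tending to $1$ as $n\to\infty$''. Set
\[
\delta_0:=\tfrac12\Pr(-2\psi^u),
\]
where $\psi^u$ is the unstable Jacobian (\S\ref{ss:anosov}) and $\Pr$ is
the topological pressure (\S\ref{ss:pressure}). Surfaces are understood to
be orientable, as in Theorem~\ref{thm:mpvh} below, on which \cite{Moy26}
also rests.

\begin{thm}[{Moy \cite[Theorem 1.7]{Moy26}}]\label{thm:covers}
Let $M$ be an Anosov surface and let $\cK\subset\{\Re z>\delta_0\}$ be
compact. For $\phi_n$ uniformly distributed in
$\operatorname{Hom}(\Gamma,S_n)$, a.a.s.\ no new resonance of $M_n$ lies
in $\cK$.
\end{thm}

\subsection{Strong convergence of representations and a finite criterion}
Let $(\rho,V)$ be a finite-dimensional unitary representation of $\Gamma$.
The smooth sections of the associated flat bundle over $\cM$ form the
space
\[
C^\infty_\rho:=\{f\in C^\infty(S\tM,V):\ f(\gamma x)=\rho(\gamma)f(x)
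\text{ for all }\gamma\in\Gamma\}.
\]
Let $R_\rho(z)$ denote the operator \eqref{eq:resolvent} on these
sections. Let $\rho_n$ be the permutation representation defined by
$\phi_n$, restricted to the vectors of sum zero. The resolvent of $M_n$ is
the direct sum of the resolvent of $M$ and of $R_{\rho_n}$. Hence every
new resonance is a pole of $R_{\rho_n}$.

For a finitely supported function $w$ on $\Gamma$, put
$\rho(w)=\sum_\gamma w(\gamma)\rho(\gamma)$. Let $\lambda$ be the left
regular representation on $\ell^2(\Gamma)$. A sequence of random unitary
representations $\rho_n$ \emph{converges strongly} if
$\|\rho_n(w)\|\to\|\lambda(w)\|$ in probability for every such $w$. An
Anosov surface has genus at least two, so the following theorem applies
to it.

\begin{thm}[{Magee--Puder--van Handel \cite[Theorem 1.1]{MPvH25}}]
\label{thm:mpvh}
Suppose that $\Gamma$ is the fundamental group of a closed orientable
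surface of genus at least two, and that $\phi_n$ is uniform in
$\operatorname{Hom}(\Gamma,S_n)$. Then the associated representations
$\rho_n$ converge strongly.
\end{thm}

This reduces Theorem~\ref{thm:covers} to the next statement, in which $M$
has any dimension and need not be orientable.

\begin{thm}[{Moy \cite[Theorem 1.11]{Moy26}}]\label{thm:reps}
Let $M$ be an Anosov manifold, let $(\rho_n)$ be any strongly convergent
sequence of random unitary representations of $\Gamma$, and let
$\cK\subset\{\Re z>\delta_0\}$ be compact. Then a.a.s.\ $R_{\rho_n}$ has
no pole in $\cK$.
\end{thm}

We prove a deterministic form of this theorem. Fix a word length
$|\cdot|$ on $\Gamma$, let $\Gamma_r=\{\gamma:|\gamma|\le r\}$, and
consider the condition
\begin{equation}\label{eq:H}\tag{$\mathrm H_r$}
\|\rho(w)\|\le2\|\lambda(w)\|\quad
\text{for all $w$ supported in $\Gamma_r$.}
\end{equation}
Below, $H^{\pm N}$ are the usual Sobolev spaces of sections, see
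\S\ref{ss:sobolev}.

\begin{thm}\label{thm:finite}
For every Anosov manifold $M$ there is an integer $N$ with the following
property. Given a compact set $\cK\subset\{\Re z>\delta_0\}$, there are
$r,C>0$ such that, whenever $\rho$ satisfies \eqref{eq:H}, the resolvent
$R_\rho$ continues holomorphically from $\{\Re z>0\}$ to a connected open
set containing $\cK$, and
\[
\|R_\rho(z)\|_{H^N\to H^{-N}}\le C,\qquad z\in\cK.
\]
\end{thm}

For fixed $r$, a strongly convergent sequence satisfies \eqref{eq:H}
a.a.s.\ (Lemma~\ref{lem:net}). Thus Theorem~\ref{thm:finite} implies
Theorems~\ref{thm:reps} and~\ref{thm:covers}.

\subsection{Related works}

\subsubsection{Spectral gaps of random coverings}
Strong convergence gives optimal gaps for random lifts of graphs, by
Bordenave and Collins \cite{BC19}. Hide and Magee \cite{HM23} carried the
method to the Laplacian on hyperbolic surfaces. For resonances of Schottky
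surfaces, Calder\'on, Magee and Naud \cite{CMN24} combined it with an
operator-valued Haagerup inequality, applied to one power of a transfer
operator. Section~\ref{sec:finite} follows that idea, with scalar
coefficients.

\subsubsection{Moy's proof}
In \cite{Moy26}, the operator $X+z$ is inverted on anisotropic Sobolev
spaces, by propagating up to a time $K|\log h|$. This uses an escape
function and a semiclassical calculus of variable order that is uniform
over flat bundles. Low frequencies are treated with the functional
calculus of the vertical Laplacian, strong convergence with compact
operator coefficients, and a bound for the spherical mean operator on
$\tM$.

We keep three ideas from that paper: the comparison with the universal
cover, the use of Gromov hyperbolicity there, and the averaging along the
flow. None of the tools listed in the previous paragraph is needed, and no
result of \cite{Moy26} is used. That paper also contains complements to
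Theorem~\ref{thm:reps} which we do not revisit: a discussion of
optimality, and a resolvent bound in anisotropic norms, where ours is from
$H^N$ to $H^{-N}$.

\subsubsection{Origin of the tools}
Lemma~\ref{lem:RD} is Haagerup's inequality \cite{Haa79}, extended to
hyperbolic groups by Jolissaint and de la Harpe \cite{Jol90,dlH88}. We
include the known proof by centers of triangles, see \cite{CR05,Sap14}.
Lemma~\ref{lem:source} is an inequality of Lasota--Yorke type. It is a
discrete-time relative of Melrose's radial source estimate, which Dyatlov
and Zworski \cite{DZ16} applied to Anosov flows; see \cite{CL24} for
families of bundles. The use of two cones with constant Sobolev orders
goes back to Baladi and Tsujii \cite{BT07}. Our contribution is to turn
such an estimate into the submultiplicative inequality of
Proposition~\ref{prop:submult}, which replaces the inversion of $X+z$.

\subsection{Overview of the proof}

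\subsubsection*{Step 1. Spreading on the universal cover}
Let $p_t(\gamma)$ be the probability that a geodesic starting in a
fundamental domain lies in its translate by $\gamma$ at time $t$. Polar
coordinates and the Cauchy--Schwarz inequality lead to
$\|p_t\|_{\ell^2}\le C\e^{\delta t}$ for every $\delta>\delta_0$
(\S\ref{sec:cover}).

\subsubsection*{Step 2. Decay up to a fixed time}
A correlation is a sum of matrix coefficients of operators $\rho(w)$ with
$|w|\le p_t$. By \eqref{eq:H} and Haagerup's inequality, it is
$O(\e^{\delta t})$ up to a time proportional to $r$ (\S\ref{sec:finite}).

\subsubsection*{Step 3. From a fixed time to all times}
Let $G$ be an average of $P_t$ over a short interval of times, and write
$\langle G^{k+\ell}f,g\rangle=\langle G^kf,(G^*)^\ell g\rangle$. The two
factors on the right become rough in disjoint sets of codirections. So in
each codirection we can measure one factor in $H^N$ and the other in
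$H^{-N}$. This gives submultiplicativity, hence decay for all times, and a
geometric series then continues the resolvent (\S\ref{sec:proof}).

\subsection*{Notations}
Constants $C,c>0$ may change from line to line. They may depend on $M$ and
on the auxiliary objects fixed along the way. They \emph{never depend on
$\rho$ or its dimension}, on the functions being estimated, or on the
running times $t,k,\ell$.

\section{Geometric preliminaries}

\subsection{The Anosov property}\label{ss:anosov}
We give $\cM$ the Sasaki metric and the Liouville probability measure
$\mu$, and lift both to $S\tM$. By assumption there are a continuous
invariant splitting $T\cM=\mathbb RX\oplus E_s\oplus E_u$ and $\nu>0$ such
that $\dd\varphi_t|_{E_s}$ and $\dd\varphi_{-t}|_{E_u}$ have norm at most
$C\e^{-\nu t}$ for $t\ge0$. The continuous function $\psi^u$ is defined by
\[
J_t(x):=\big|\det \dd\varphi_t|_{E_u(x)}\big|
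=\exp\int_0^t\psi^u(\varphi_sx)\,\dd s.
\]
Let $E_s^*,E_u^*\subset T^*\cM$ be the annihilators of
$\mathbb RX\oplus E_s$ and $\mathbb RX\oplus E_u$, so that
\[
\Sigma:=\{\xi:\xi(X)=0\}=E_s^*\oplus E_u^*.
\]
The flow acts on covectors by $\Phi_t\xi=\xi\circ\dd\varphi_{-t}$. For
$t\ge0$, the maps $\Phi_t|_{E_s^*}$ and $\Phi_{-t}|_{E_u^*}$ have norm at
most $C\e^{-\nu t}$.

\subsection{Geometry of the universal cover}
Let $\pi:S\tM\to\tM$ be the projection and $\mathbb V=\ker\dd\pi$. We use
three classical properties of Anosov manifolds.
\begin{enumerate}
\item[(G1)] For every $y\in\tM$, the map $\exp_y:T_y\tM\to\tM$ is a
diffeomorphism.
\item[(G2)] The bundles $\mathbb V,E_s,E_u$ have rank $d-1$, with
$\mathbb V\subset E_s\oplus E_u$ and
$\mathbb V\cap E_s=\mathbb V\cap E_u=0$.
\item[(G3)] The space $\tM$, and hence the group $\Gamma$, is Gromov
hyperbolic.
\end{enumerate}
For (G1) and (G2) see \cite{Kli74} and \cite[Chapter 2]{Pat99}. For (G3),
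which is immediate for surfaces, see \cite{Rug94} or
\cite[Theorem 4.8]{Kni12}.

\begin{lem}\label{lem:polar}
There is $t_1>0$ such that, for all $(y,v)\in S\tM$ and $s\ge t_1$, the
Jacobian of the polar coordinates $(s,v)\mapsto\exp_y(sv)$ is at least
$cJ_s(y,v)$.
\end{lem}

\begin{proof}
By the Gauss lemma, this is the Jacobian of $\dd\pi\,\dd\varphi_s$ on
$\mathbb V$. By (G2), $\mathbb V$ is the graph of a bounded map
$U:E_u\to E_s$. On $E_u$ we have
\[
\dd\pi\,\dd\varphi_s\,(1+U)=\dd\pi\,(1+U_s)\,\dd\varphi_s,\qquad
U_s:=\dd\varphi_s\,U\,\dd\varphi_{-s}=O(\e^{-2\nu s}).
\]
Since $\dd\pi$ is injective on $E_u$ and $\cM$ is compact, the Jacobian of
$\dd\pi(1+U_s)$ on $E_u$ is bounded below for large $s$. The Jacobian of
$1+U$ is bounded above, and the lemma follows.
\end{proof}

\subsection{Sobolev norms of equivariant functions}\label{ss:sobolev}
Fix a bounded Borel fundamental domain $F\subset\tM$ for $\Gamma$, and let
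$D=\pi^{-1}(F)$. On $C^\infty_\rho$ we use the inner product
$\langle f,g\rangle=\int_D\langle f,g\rangle_V\,\dd\mu$ and its norm
$\|\cdot\|=\|\cdot\|_0$. The operators $P_t$ are unitary.

Let $N\ge d$ be an even integer, to be chosen in \S\ref{ss:average}. Let
$\Delta\ge0$ be the Laplacian of the Sasaki metric. The differential
operator $\Lambda=(1+\Delta)^{N/2}$ is a symmetric bijection of
$C^\infty_\rho$, and $\Lambda\ge1$. The spaces $H^{\pm N}$ are the
completions of $C^\infty_\rho$ for the mutually dual norms
\[
\|f\|_{\pm N}:=\|\Lambda^{\pm1}f\|.
\]

\begin{lem}\label{lem:sobolev}
For every compact set $K\subset S\tM$ and all $f\in C^\infty_\rho$,
\begin{equation}\label{eq:local}
\sum_{j\le N}\int_K|\nabla^jf|^2\,\dd\mu\le C_K\|f\|_N^2.
\end{equation}
Moreover, $\|P_tf\|_N\le\e^{C|t|}\|f\|_N$ for all $t\in\mathbb R$.
\end{lem}

\begin{proof}
For a scalar function $u$, the interior elliptic estimate bounds
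$\sum_{j\le N}\int_K|\nabla^ju|^2$ by $C\int_{K'}(|\Lambda u|^2+|u|^2)$,
where $K'$ is a compact neighborhood of $K$. Sum this inequality over the
coordinates of $f$ in an orthonormal basis of $V$. The functions
$|\Lambda f|$ and $|f|$ are $\Gamma$-invariant, and finitely many
translates of $D$ cover $K'$. This gives \eqref{eq:local}.

For $|t|\le1$, the differential operator $P_{-t}\Lambda P_t-\Lambda$ has
order at most $N$ and coefficients $O(|t|)$ on $D$. So \eqref{eq:local}
gives $\|P_tf\|_N\le(1+C|t|)\|f\|_N$, which we iterate.
\end{proof}

\section{Propagation on the universal cover}\label{sec:cover}

For $t\ge0$ and $\gamma\in\Gamma$, set
\[
D_{t,\gamma}:=D\cap\varphi_{-t}(\gamma D),\qquad
p_t(\gamma):=\mu(D_{t,\gamma}).
\]
The sets $D_{t,\gamma}$ partition $D$, so $p_t$ is a probability measure
on $\Gamma$. By the \v Svarc--Milnor lemma it is supported in
$\Gamma_{C(1+t)}$. We estimate its $\ell^2$ norm, and then compare
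$\ell^2$ norms with operator norms.

\subsection{Topological pressure}\label{ss:pressure}
On $\cM$, put $d_t(x,x')=\max_{0\le s\le t}d(\varphi_sx,\varphi_sx')$. A
set is \emph{$(\varepsilon,t)$-separated} if its distinct points are at
$d_t$-distance greater than $\varepsilon$. By the definition of pressure,
\begin{equation}\label{eq:pressure}
2\delta_0=\Pr(-2\psi^u)=\sup_{\varepsilon>0}\ \limsup_{t\to\infty}\
\frac1t\log\ \sup_{Y}\sum_{x\in Y}J_t(x)^{-2},
\end{equation}
where $Y$ ranges over the $(\varepsilon,t)$-separated sets. We also need
the volume lemma of Bowen and Ruelle \cite[Lemma 4.2]{BR75}: for every
small $\varepsilon>0$,
\begin{equation}\label{eq:volume}
\mu\{x':d_t(x,x')\le\varepsilon\}\le C_\varepsilon J_t(x)^{-1},
\qquad x\in\cM,\ t\ge0.
\end{equation}

\subsection{Spreading of a fundamental domain}

\begin{prop}\label{prop:l2}
For every $\delta>\delta_0$ and $t\ge0$, we have
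$\|p_t\|_{\ell^2}\le C_\delta\e^{\delta t}$.
\end{prop}

\begin{proof}
Since $\|p_t\|_{\ell^2}\le1$, we may assume that $t$ is large.

\textbf{1.} Fix $y\in F$ and let
$W=\{v\in S_y\tM:(y,v)\in D_{t,\gamma}\}$. By (G1), polar coordinates map
$[t,t+1]\times W$ injectively into the closed $1$-neighborhood of
$\gamma F$, whose volume does not depend on $\gamma$. As $J_t\le CJ_s$ for
$s\in[t,t+1]$, Lemma~\ref{lem:polar} gives $\int_WJ_t(y,v)\,\dd v\le C$.
Integrating in $y$, we get $\int_{D_{t,\gamma}}J_t\,\dd\mu\le C$. By the
Cauchy--Schwarz inequality,
\[
\sum_\gamma p_t(\gamma)^2
\le\sum_\gamma\int_{D_{t,\gamma}}J_t\,\dd\mu
\int_{D_{t,\gamma}}J_t^{-1}\,\dd\mu
\le C\int_{\cM}J_t^{-1}\,\dd\mu.
\]

\textbf{2.} Let $\eta=\delta-\delta_0$. Take $\varepsilon$ so small that
\eqref{eq:volume} holds and that $|\psi^u(x)-\psi^u(x')|\le\eta$ when
$d(x,x')\le\varepsilon$. Let $Y$ be a maximal $(\varepsilon,t)$-separated
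set. The closed $d_t$-balls of radius $\varepsilon$ centered on $Y$ cover
$\cM$, and $J_t^{-1}\le\e^{\eta t}J_t(x)^{-1}$ on the ball centered at
$x$. By \eqref{eq:volume} and \eqref{eq:pressure},
\[
\int_{\cM}J_t^{-1}\,\dd\mu\le C\e^{\eta t}\sum_{x\in Y}J_t(x)^{-2}
\le C\e^{(2\delta_0+2\eta)t}=C\e^{2\delta t}.\qedhere
\]
\end{proof}

\subsection{Operator norms in the regular representation}

\begin{lem}[Haagerup, Jolissaint, de la Harpe]\label{lem:RD}
If $w$ is supported in $\Gamma_r$, then
$\|\lambda(w)\|\le C(1+r)^{3/2}\|w\|_{\ell^2}$.
\end{lem}

\begin{proof}
For each $\gamma$ choose a geodesic $[1,\gamma]$ in the Cayley graph. Let
$I(x,y)$ be the set of group elements within distance $b$ of the geodesic
$x\cdot[1,x^{-1}y]$, so that $I(\gamma x,\gamma y)=\gamma I(x,y)$. By (G3)
we can fix $b$ such that $I(x,y)\cap I(y,z)\cap I(x,z)$ is never empty.

For a finitely supported $u\ge0$ on $\Gamma$, define a matrix by
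\[
K_u(x,y)=
\begin{cases}
u(x^{-1}y)&\text{if $1\in I(x,y)$ and $|x|\le r+b$,}\\
0&\text{otherwise.}
\end{cases}
\]
The value $u(\gamma)$ appears once for each $x$ with
$x^{-1}\in I(1,\gamma)\cap\Gamma_{r+b}$, hence at most $C(1+r)$ times. So
the Hilbert--Schmidt norm satisfies
$\|K_u\|_{\rm HS}^2\le C(1+r)\|u\|_{\ell^2}^2$.

It is enough to bound $\langle\lambda(w)f,g\rangle$ for finitely supported
$w,f,g\ge0$. Translate each triple $(1,y,z)$ on the left so that its three
sets $I$ contain $1$. Distinct triples remain distinct. If $w(y)\ne0$, the
first two points of the translated triple lie in $\Gamma_{r+b}$. Therefore
\begin{align*}
\langle\lambda(w)f,g\rangle=\sum_{y,z}w(y)f(y^{-1}z)g(z)
&\le\sum_{x,y,z}K_w(x,y)K_f(y,z)K_g(x,z)\\
&\le\|K_w\|_{\rm HS}\|K_f\|_{\rm HS}\|K_g\|_{\rm HS}.\qedhere
\end{align*}
\end{proof}

\section{Probabilistic finite time estimates}\label{sec:finite}

\subsection{Strong convergence on a ball}
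Probability enters only through the following observation.

\begin{lem}\label{lem:net}
If $(\rho_n)$ converges strongly and $r$ is fixed, then $\rho_n$ satisfies
\eqref{eq:H} a.a.s.
\end{lem}

\begin{proof}
The functions $w$ supported in $\Gamma_r$ with $\|\lambda(w)\|=1$ form a
compact set, because $\|w\|_{\ell^2}\le\|\lambda(w)\|$. Choose in this set
a finite $\frac12$-net for the $\ell^1$ norm. A.a.s.,
$\|\rho_n(w')\|\le\frac32$ for every $w'$ in the net. We conclude with
$\|\rho_n(w-w')\|\le\|w-w'\|_{\ell^1}$.
\end{proof}

\subsection{Correlations up to a fixed time}
In the next statement, it matters that $C_0$ is chosen before $t_0$.

\begin{prop}\label{prop:finite}
For every $\delta>\delta_0$ there is $C_0\ge1$ with the following
property. For every $t_0>0$ there is $r$ such that \eqref{eq:H} implies
\[
\|P_t\|_{H^N\to H^{-N}}\le C_0\e^{\delta t},\qquad0\le t\le t_0.
\]
\end{prop}

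\begin{proof}
\textbf{1.} Choose finitely many smooth cutoffs $\chi$ on $S\tM$ whose sum
is $1$ on $D$, each compactly supported in a chart that we identify with
an open subset of the torus $\mathbb T^{2d-1}$. For $f\in C^\infty_\rho$,
expand each $\chi f$ in a Fourier series with coefficients in $V$. Since
$2N>2d-1$, Cauchy--Schwarz, Parseval and \eqref{eq:local} bound the sum of
the norms of the coefficients by $C\|f\|_N$. Extending the exponentials by
zero outside their charts, we obtain
\[
f=\sum_ie_if_i\ \text{ on }D,\qquad\sum_i|f_i|\le C\|f\|_N,
\]
with vectors $f_i\in V$ and scalar functions $|e_i|\le1$.

\textbf{2.} Expand $g\in C^\infty_\rho$ in the same way. For
$x\in D_{t,\gamma}$ we have
$g(\varphi_tx)=\rho(\gamma)g(\gamma^{-1}\varphi_tx)$ with
$\gamma^{-1}\varphi_tx\in D$. Hence
\[
\langle P_tf,g\rangle=\langle f,P_{-t}g\rangle
=\sum_{i,j}\langle f_i,\rho(w_{ij})g_j\rangle_V,\qquad
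w_{ij}(\gamma):=\int_{D_{t,\gamma}}\overline{e_i(x)}\,
e_j(\gamma^{-1}\varphi_tx)\,\dd\mu(x).
\]
Note that $|w_{ij}|\le p_t$. Take $r$ so large that $p_t$ is supported in
$\Gamma_r$ for all $t\le t_0$. We apply \eqref{eq:H}, and then
Lemma~\ref{lem:RD} with the radius $C(1+t)$, to get
\[
|\langle P_tf,g\rangle|\le C(1+t)^{3/2}\|p_t\|_{\ell^2}\|f\|_N\|g\|_N,
\]
with $C$ independent of $t_0$. Now use Proposition~\ref{prop:l2} with an
exponent in $(\delta_0,\delta)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We write $\Psi^m$ for the classical scalar pseudodifferential operators of
order $m$ on $S\tM$ that are properly supported and commute with $\Gamma$.
They act on $C^\infty_\rho$ coordinate by coordinate. The principal symbol
is denoted by $\sigma$, and the wavefront set by
$\WF\subset T^*\cM\setminus0$. The standard facts that we use are
collected in Appendix~\ref{app}.

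\subsection{Regularity away from the unstable codirection}
The closed cones $E_s^*$ and $E_u^*$ are disjoint in $T^*\cM\setminus0$.
So we can fix $B=B^*\in\Psi^0$ with
\[
0\le\sigma(B)\le1,\qquad\WF(B)\cap E_u^*=\varnothing,\qquad
\WF(1-B)\cap E_s^*=\varnothing.
\]
Reversing time exchanges the roles of $B$ and $1-B$.

\begin{lem}\label{lem:source}
There is $T\ge1$, independent of $N$, such that for all
$f\in C^\infty_\rho$,
\begin{equation}\label{eq:source}
\|BP_Tf\|_N\le2^{-N}\|Bf\|_N+C\big(\|f\|_{-N}+\|X^{2N}f\|_{-N}\big).
\end{equation}
The same inequality holds with $(B,P_T)$ replaced by $(1-B,P_{-T})$.
\end{lem}

\begin{proof}
By symmetry, it is enough to prove \eqref{eq:source} for each large $T$.

\textbf{1.} Let $\zeta=\zeta_s+\zeta_u\in\Sigma\cap\WF(B)$. Since $\WF(B)$
avoids $E_u^*$, compactness gives $|\zeta_s|\ge c|\zeta|$. The components
of $\xi=\Phi_{-T}\zeta$ thus satisfy $|\xi_s|\ge c\e^{\nu T}|\zeta|$ and
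$|\xi_u|\le C\e^{-\nu T}|\zeta|$, with constants independent of $T$. For
large $T$, the covector $\xi$ is therefore much longer than $\zeta$ and
makes a small angle with $E_s^*$. Fix such a $T$. Every
$\xi\in\Sigma\cap\Phi_{-T}\WF(B)$ then satisfies
\begin{equation}\label{eq:cone}
\xi\notin\WF(1-B)\qquad\text{and}\qquad|\Phi_T\xi|<\tfrac12|\xi|.
\end{equation}
These conditions are open. The points of $\Phi_{-T}\WF(B)$ where
\eqref{eq:cone} fails thus form a closed cone $Z$ disjoint from $\Sigma$.
Choose $\Pi\in\Psi^0$ with
\[
0\le\sigma(\Pi)\le1,\qquad\WF(\Pi)\cap Z=\varnothing,\qquad
\WF(1-\Pi)\cap\Sigma=\varnothing.
\]

\textbf{2.} Let $A=P_{-T}\Lambda BP_T\in\Psi^N$, so that
$\|BP_Tf\|_N=\|Af\|$ and $\WF(A)\subset\Phi_{-T}\WF(B)$. Condition
\eqref{eq:cone} holds on $\WF(A\Pi)$. On that set, therefore,
$\sigma(B)=1$ and
\[
|\sigma(A\Pi)(\xi)|\le|\Phi_T\xi|^N<2^{-N}|\xi|^N
=2^{-N}|\sigma(\Lambda B)(\xi)|.
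\]
The elliptic estimate (Lemma~\ref{lem:elliptic}) gives
$\|A\Pi f\|\le2^{-N}\|Bf\|_N+C\|f\|_{-N}$.

Finally, $X$ is elliptic outside $\Sigma$, so $A(1-\Pi)=QX^{2N}+S$ with
$Q,S\in\Psi^{-N}$. By Lemma~\ref{lem:bounded},
$\|A(1-\Pi)f\|\le C(\|X^{2N}f\|_{-N}+\|f\|_{-N})$.
\end{proof}

\subsection{Averaging along the flow}\label{ss:average}
We now fix the even integer $N\ge d$, in terms of $M$ only, so that
\[
\kappa:=2^{2-N}\le\min(1,\e^{\delta_0T}).
\]
Let $\theta$ be a smooth even probability density supported in
$[-\varepsilon,\varepsilon]$. Here $\varepsilon\le1$ is small enough that
$\|P_s\|_{H^N\to H^N}\le2$ for $|s|\le\varepsilon$, as
Lemma~\ref{lem:sobolev} allows. Set
\[
\Theta:=\int\theta(s)P_s\,\dd s,\qquad G:=P_T\Theta,\qquad
\text{so that}\quad G^*=P_{-T}\Theta.
\]
These operators commute with $X$ and $P_t$, and have norm at most $1$ on
$L^2$. Integration by parts gives
$X^{2N}\Theta=\int\theta^{(2N)}(s)P_s\,\dd s$, whence
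\begin{equation}\label{eq:Theta}
\|\Theta^jf\|_N+\|X^{2N}\Theta^jf\|_N\le C2^j\|f\|_N,\qquad j\ge1.
\end{equation}

\subsection{Submultiplicativity}
Put $a_0=1$ and
$a_k=\|G^k\|_{H^N\to H^{-N}}=\|(G^*)^k\|_{H^N\to H^{-N}}$ for $k\ge1$. We
work with the envelope
\[
\alpha_k:=\max_{0\le j\le k}\kappa^{k-j}a_j.
\]
It satisfies $a_k\le\alpha_k\le1$, and $\kappa^{k-j}\alpha_j\le\alpha_k$
for $j\le k$.

\begin{prop}\label{prop:submult}
There is $C_1\ge1$, depending on $\theta$, such that for every unitary
representation $\rho$ and all $k,\ell\ge0$,
\[
\alpha_{k+\ell}\le C_1\alpha_k\alpha_\ell.
\]
\end{prop}

\begin{proof}
Let $f,g\in C^\infty_\rho$ satisfy $\|f\|_N=\|g\|_N=1$.

\textbf{1.} For $0\le j\le k$, let
$u_j=P_{jT}\Theta^kf=G^j\Theta^{k-j}f$. Then $u_{j+1}=P_Tu_j$ and
$u_k=G^kf$. By \eqref{eq:source} and \eqref{eq:Theta},
\[
\|Bu_{j+1}\|_N\le2^{-N}\|Bu_j\|_N+C2^{k-j}a_j,\qquad0\le j<k.
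\]
Also $\|Bu_0\|_N\le C2^k$, by Lemma~\ref{lem:bounded}. Iterating, and
using $2\cdot2^{-N}=\kappa/2$, we find
\[
\|BG^kf\|_N\le C\sum_{j=0}^k(\kappa/2)^{k-j}a_j\le C\alpha_k.
\]
The same argument for the reversed flow gives
$\|(1-B)(G^*)^\ell g\|_N\le C\alpha_\ell$.

\textbf{2.} Insert $1=B+(1-B)$ between $G^k$ and $G^\ell$:
\begin{align*}
|\langle G^{k+\ell}f,g\rangle|
&\le|\langle BG^kf,(G^*)^\ell g\rangle|
+|\langle G^kf,(1-B)(G^*)^\ell g\rangle|\\
&\le\|BG^kf\|_N\,a_\ell+a_k\,\|(1-B)(G^*)^\ell g\|_N.
\end{align*}
Thus $a_{k+\ell}\le C_1\alpha_k\alpha_\ell$ for all $k,\ell\ge0$, with
some $C_1\ge1$. To pass to the envelope, write any $j\le k+\ell$ as
$j=k'+\ell'$ with $0\le k'\le k$ and $0\le\ell'\le\ell$. Then
\[
\kappa^{k+\ell-j}a_j
\le C_1\,\kappa^{k-k'}\alpha_{k'}\,\kappa^{\ell-\ell'}\alpha_{\ell'}
\le C_1\alpha_k\alpha_\ell.\qedhere
\]
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:finite}}
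Choose $\delta>\delta_0$ and a bounded open rectangle $\Omega\supset\cK$
that meets the positive real axis and has its closure in
$\{\Re z>\delta\}$. Put $\theta_T(t)=\theta(t-T)$, so that
$G=\int\theta_T(t)P_t\,\dd t$, and let
\[
m(z):=\int\theta_T(t)\e^{zt}\,\dd t.
\]
Since $\theta$ is even, $m(z)\ge\e^{zT}$ for real $z$. In particular
$m(\delta)\ge\kappa$. As $\varepsilon\to0$, $m(z)$ tends to $\e^{zT}$
locally uniformly. We can therefore fix $\theta$ and a number $q$ such
that
\begin{equation}\label{eq:q}
\kappa\le m(\delta)<q<\inf_{z\in\Omega}|m(z)|.
\end{equation}
Let $C_0$ and $C_1$ be given by Propositions~\ref{prop:finite}
and~\ref{prop:submult}. Choose an integer $L\ge1$ with
$C_0C_1m(\delta)^L\le q^L$. Let $r$ be given by
Proposition~\ref{prop:finite} for $t_0=L(T+1)$, and assume that $\rho$
satisfies \eqref{eq:H}.

\medskip
\textbf{1.} \emph{Decay for all times.} For $1\le j\le L$, the convolution
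power $\theta_T^{*j}$ is supported in $[0,t_0]$, and
$G^j=\int\theta_T^{*j}(t)P_t\,\dd t$. By Proposition~\ref{prop:finite},
\[
a_j\le C_0\int\theta_T^{*j}(t)\e^{\delta t}\,\dd t=C_0m(\delta)^j.
\]
As $\kappa\le m(\delta)$, it follows that
$C_1\alpha_L\le C_0C_1m(\delta)^L\le q^L$. Proposition~\ref{prop:submult}
now gives $\alpha_{k+L}\le q^L\alpha_k$ for every $k$. Since
$\alpha_k\le1$ for $k<L$, we conclude that
\begin{equation}\label{eq:decay}
\|G^k\|_{H^N\to H^{-N}}\le Cq^k,\qquad k\ge0.
\end{equation}

\textbf{2.} \emph{Continuation of the resolvent.} For $\Re z>0$ and
$t\ge0$, formula \eqref{eq:resolvent} gives
$(\e^{zt}-P_t)R_\rho(z)=\int_0^t\e^{z(t-s)}P_s\,\dd s$ on $L^2$.
Integrating against $\theta_T$, we obtain
\[
(m(z)-G)R_\rho(z)=E(z),\qquad
E(z):=\int\theta_T(t)\int_0^t\e^{z(t-s)}P_s\,\dd s\,\dd t.
\]
By Lemma~\ref{lem:sobolev}, $E(z)$ is an entire family of operators on
$H^N$, of norm at most $C$ for $z\in\Omega$. Near a positive real point of
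$\Omega$ we have $|m(z)|>1\ge\|G\|_{L^2\to L^2}$, and so
\begin{equation}\label{eq:series}
R_\rho(z)=\sum_{k\ge0}m(z)^{-k-1}G^kE(z).
\end{equation}
By \eqref{eq:q} and \eqref{eq:decay}, this series converges uniformly on
all of $\Omega$ in the norm of operators $H^N\to H^{-N}$. Its sum is
holomorphic and is bounded independently of $\rho$. It agrees with
$R_\rho$ on the connected set $\Omega\cap\{\Re z>0\}$, by the identity
theorem. It is therefore a holomorphic continuation of $R_\rho$ to
$\Omega\cup\{\Re z>0\}$. This proves Theorem~\ref{thm:finite}, and with it
Theorems~\ref{thm:reps} and~\ref{thm:covers}.\qed

\begin{rem}[Order of the choices]
The manifold determines $B$, $T$ and $N$. The set $\cK$ then determines
$\delta$, $\Omega$, $\theta$ and $q$, followed by $C_0$, $C_1$, $L$ and
$r$. All of these are fixed before $\rho$ is chosen.
\end{rem}

\appendix
\section{Pseudodifferential operators on unitary flat bundles}\label{app}

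We check that two textbook estimates hold with constants independent of
$\rho$. Modulo $\Psi^{-\infty}$, an element of $\Psi^m$ is the lift of an
operator on the closed manifold $\cM$ whose kernel is supported near the
diagonal. The scalar calculus on $\cM$ (see \cite[\S18.1]{Hor85} or
\cite[Chapter I]{Shu01}) therefore gives the following facts, none of
which involves $\rho$.
\begin{enumerate}
\item[(a)] If $A\in\Psi^m$, then $P_{-t}AP_t\in\Psi^m$ has principal
symbol $\sigma(A)\circ\Phi_t$ and wavefront set $\Phi_{-t}\WF(A)$.
\item[(b)] If $A'\in\Psi^{m'}$, and $A\in\Psi^m$ is elliptic on $\WF(A')$,
then $A'=QA+S$ with $Q\in\Psi^{m'-m}$, $\WF(Q)\subset\WF(A')$ and
$S\in\Psi^{-\infty}$.
\item[(c)] A formally self-adjoint element of $\Psi^0$ with positive
principal symbol equals $W^*W$ modulo $\Psi^{-\infty}$, for some
$W\in\Psi^0$.
\end{enumerate}
The formal adjoint on $S\tM$ is also the adjoint on $C^\infty_\rho$.
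Indeed, any $f\in C^\infty_\rho$ is the periodization
$\sum_\gamma\rho(\gamma)u(\gamma^{-1}\,\cdot)$ of a smooth compactly
supported $u$. Periodization commutes with every $A\in\Psi^m$, and
$\langle f,g\rangle=\int_{S\tM}\langle u,g\rangle_V\,\dd\mu$.

\begin{lem}\label{lem:bounded}
If $s\in\{-N,0,N\}$ and $A\in\Psi^s$, then $\|Af\|\le C\|f\|_s$ on
$C^\infty_\rho$.
\end{lem}

\begin{proof}
For $s=0$ or $N$, there is a compact set $K$ such that
$\int_D|Au|^2\le C\sum_{j\le s}\int_K|\nabla^ju|^2$ for all smooth scalar
$u$. Sum over the coordinates of $f$. Then use the invariance of $|f|$ if
$s=0$, and \eqref{eq:local} if $s=N$. For $s=-N$, write
$Af=(A\Lambda)\Lambda^{-1}f$, where $A\Lambda\in\Psi^0$.
\end{proof}

\begin{lem}\label{lem:elliptic}
Let $A,A'\in\Psi^N$ and $\tau>0$ satisfy $|\sigma(A')|<\tau|\sigma(A)|$ on
$\WF(A')$. Then
\[
\|A'f\|\le\tau\|Af\|+C\|f\|_{-N},\qquad f\in C^\infty_\rho.
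\]
\end{lem}

\begin{proof}
By (b), $A'=QA+S$ with $Q\in\Psi^0$ and $|\sigma(Q)|<\tau$ everywhere. By
(c), $\tau^2-Q^*Q=W^*W-S'$ with $S'\in\Psi^{-\infty}$. Hence
\[
\|QAf\|^2\le\tau^2\|Af\|^2+|\langle A^*S'Af,f\rangle|
\le\tau^2\|Af\|^2+\|\Lambda A^*S'Af\|\,\|f\|_{-N}.
\]
Apply Lemma~\ref{lem:bounded} with $s=-N$ to the smoothing operators
$\Lambda A^*S'A$ and $S$.
\end{proof}

\end{document}
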